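\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\gra{\operatorname{graph}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\la{\lambda}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\one{\mathbf 1}

\begin{document}
\title[Salem graphs and their Salem numbers]
{Salem graphs and the Salem numbers they define}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all Salem graphs, up to a finite list: each connected one comes from one of two explicit constructions, or is built from one of finitely many kernels. In particular this describes the bipartite graphs whose second eigenvalue is at most $2$. We show that every Salem number has a power that is defined by a tree, and that all large powers of a Pisot number are graph Pisot numbers. Finally, we deduce from the description that the Fermat quotients of graph Salem numbers are uniformly close to integers, and hence that very few powers of a Salem number of large degree come from graphs.
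\end{abstract}

\maketitle

\section{Introduction}

McKee and Smyth \cite{MS1} attached Salem numbers to graphs, and proved that the limit points of the numbers so obtained are Pisot numbers, as Boyd \cite{Bo} had conjectured for all Salem numbers. Two questions about the reach of their method were left open: which graphs occur, and which numbers. We answer the first up to a finite list, and the second up to taking powers.

A real algebraic integer greater than $1$ is a {\em Pisot number} if its other conjugates lie in the open unit disc. It is a {\em Salem number} if they lie in the closed unit disc and at least one is on the unit circle. An integer symmetric matrix is {\em cyclotomic} if its eigenvalues lie in $[-2,2]$. The same word is applied, through the adjacency matrix, to graphs and to signed graphs, whose edges carry signs $\pm1$.

A {\em Salem graph} is a graph $G$ that has exactly one eigenvalue $\la>2$, counted with multiplicity, and that either is bipartite or has no eigenvalue below $-2$. Define $\tau=\tau(G)>1$ by
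\[
\tau+1/\tau=\la^2-2\quad\text{if $G$ is bipartite},\qquad
\tau+1/\tau=\la\quad\text{otherwise}.
\]
Then $\tau$ is a Salem number unless $\tau+1/\tau\in\Z$. The set of Salem numbers arising in this way is denoted by $T_{\gra}$, and its set of limit points by $S_{\gra}$.

A Salem graph has one noncyclotomic component, which is a Salem graph with the same value of $\tau$. So it is enough to describe the connected ones. This was done for trees in \cite{MS1}, and by Gumbrell and McKee \cite{GM} for graphs that become cyclotomic when one vertex is deleted. For the general case we need three constructions. A {\em coloured} graph is one whose vertices are black or red, with every edge joining a black vertex to a red one.

\medskip
\noindent{\bf (a) The clique construction.} A {\em limb} is one of the following graphs, in which certain vertices are marked.
\begin{itemize}
\item[(L1)] A path with one end marked, possibly a single vertex; or a path on at least three vertices with both ends marked.
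\item[(L2)] A path with one end marked, possibly a single vertex, with two unmarked pendant vertices attached at its other end.
\item[(L3)] A triangle $xab$ with $x$ marked, together with one of the following five things: nothing; a marked pendant vertex at $b$; an unmarked pendant vertex at $b$; a pendant path $bcx'$ with $x'$ marked; a marked pendant vertex at each of $a$ and $b$.
\end{itemize}
Take any number of disjoint limbs, and any number of pairs of new vertices. Let $X$ consist of the marked vertices and the new vertices. Join every two vertices of $X$, except when they form one of the pairs.

\medskip
\noindent{\bf (b) The biclique construction.} Take a coloured cyclotomic signed graph $\Sigma$, a set $X$ of black vertices and a set $Y$ of red vertices, such that an edge of $\Sigma$ is negative precisely when it joins $X$ to $Y$. Form the graph whose edges are the positive edges of $\Sigma$ and those pairs in $X\times Y$ that are not edges of $\Sigma$. (All cyclotomic signed graphs are known. By \cite[Theorem 1]{MS2} their components are equivalent to induced subgraphs of the members of one infinite family, or of two sporadic examples.)

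\medskip
\noindent{\bf (c) The kernel construction.} A {\em kernel} is a graph $K$ with a set $X$ of vertices and a set of edges called {\em elastic}. If $X$ is nonempty, we require $K$ to be coloured and $X$ to be black. A {\em stretch} of the kernel is obtained by replacing each elastic edge by a path with any odd number of edges.

If $X$ is empty, the construction is simply to take a stretch. Otherwise, take the disjoint union of a stretch and any coloured cyclotomic graph, possibly empty. Choose in it any set $Y$ of red vertices having no neighbour in $X$, and join every vertex of $X$ to every vertex of $Y$.

\medskip
Our main theorem says that nothing else is needed.

\begin{theorem}\label{T-main}
There is a finite set $\mathcal K$ of kernels such that a connected noncyclotomic graph is a Salem graph if and only if it is produced by {\rm(a)}, by {\rm(b)}, or by {\rm(c)} from a kernel in $\mathcal K$.

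Furthermore, a connected Salem graph not produced by {\rm(a)} or {\rm(b)} can be made cyclotomic by deleting fewer than $10^7$ vertices. Every connected nonbipartite Salem graph with a vertex of degree at least $10^6$ is produced by {\rm(a)}.
\end{theorem}

The reason behind the theorem is that a connected Salem graph with a vertex of sufficiently large degree has a set $X$ of vertices such that $2I-A$ is positive semidefinite on the vectors summing to zero over $X$. Here $A$ is the adjacency matrix. We do not list $\mathcal K$, and an example in Section \ref{S-proof} indicates why. There is a Salem tree with a pendant path of more than $10^{10^{12}}$ vertices that ceases to be a Salem tree when this path is given one more vertex.

Not every Salem number belongs to $T_{\gra}$, but a search in \cite[Section 11]{MS1} found powers of several small Salem numbers that do. This always happens.

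\begin{theorem}\label{T-powers}
\begin{enumerate}
\item[(i)] For every Salem number $\tau$, the set of $N$ such that $\tau^N=\tau(G)$ for some Salem tree $G$ has positive lower density.
\item[(ii)] For every Pisot number $\theta$ we have $\theta^N\in S_{\gra}$ for all sufficiently large $N$.
\end{enumerate}
\end{theorem}

In the other direction, Theorem \ref{T-main} imposes an arithmetic condition on all graph Salem numbers, whatever their size or degree. Write $\|x\|$ for the distance from $x$ to the nearest integer.

\begin{theorem}\label{T-Fermat}
\begin{enumerate}
\item[(i)] Every $\tau\in T_{\gra}\cup S_{\gra}$ satisfies
\[
\sum_{p\ \mathrm{prime}}\left\|\frac{\tau^p-\tau}{p}\right\|^2\leq10^{17}.
\]
\item[(ii)] There is an absolute constant $d_0$ such that, for every Salem number $\tau$ of degree $d\geq d_0$, the set of $N$ with $\tau^N\in T_{\gra}$ has upper density at most $\exp\bigl(-\sqrt d/(4\log d)\bigr)$.
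\end{enumerate}
\end{theorem}

It follows that the least exponent in Theorem \ref{T-powers}(i) is unbounded (Corollary \ref{C-unbounded}). We do not prove Boyd's conjecture, or Lehmer's, for the set of all Salem numbers.

Sections \ref{S-lemmas} and \ref{S-subdiv} contain lemmas. In Section \ref{S-large} we study Salem graphs with a vertex of large degree, and in Section \ref{S-proof} we prove Theorem \ref{T-main}. Theorems \ref{T-powers} and \ref{T-Fermat} are proved in Sections \ref{S-powers} and \ref{S-Fermat}.

\section{Lemmas on graph eigenvalues}\label{S-lemmas}

For a graph or signed graph $G$ with adjacency matrix $A$, and real functions $f,g$ on its vertices, put
\[
q_G(f,g)=f^T(2I-A)g,\qquad q_G(f)=q_G(f,f),\qquad |f|_1=\sum_v|f(v)|.
\]
The number of eigenvalues of $G$ above $2$ is the number of negative eigenvalues of $q_G$. For a set $X$ of vertices, $\one_X$ is its indicator vector, and
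\[
H_X=\Bigl\{f:\sum_{x\in X}f(x)=0\Bigr\}.
\]
We shall often use two remarks. If $q_G\geq0$ on $H_X$, then $G$ has at most one eigenvalue above $2$. Also, adding $\pm(\one_X\one_Y^T+\one_Y\one_X^T)$ to $A$ does not change the values of the form on $H_X$.

Let $T(a,b,c)$ be the tree formed by attaching paths of $a$, $b$ and $c$ vertices to a central vertex. Let $\tilde D_n$ $(n\geq4)$ be the tree formed from a path on $n-3$ vertices by attaching two pendant vertices at each end.

\begin{lemma}[Smith \cite{Smi}]\label{L-Smith}
The connected cyclotomic graphs are the paths, the cycles, the trees $T(1,1,c)$ and $\tilde D_n$, and
\[
T(1,2,2),\quad T(1,2,3),\quad T(1,2,4),\quad T(1,2,5),\quad T(1,3,3),\quad T(2,2,2).
\]
In particular, each has maximum degree at most $4$, and at most $6$ vertices of degree other than $2$.
\end{lemma}

\begin{lemma}\label{L-witness}
Let $G$ be a graph, or a bipartite signed graph, that is not cyclotomic. Then there is a vector $g$, supported on a connected set of at most $10$ vertices, with $|g|_1^2\leq10$ and $q_G(g)\leq-1/160$.
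\end{lemma}

\begin{proof}
By the classification in \cite[Theorems 1 and 3]{MS3}, every minimal noncyclotomic integer symmetric matrix is indecomposable, has at most $10$ rows, and has spectral radius greater than $2.0065$. Take a minimal noncyclotomic induced subgraph of $G$. Its spectral radius is an eigenvalue, by the Perron--Frobenius Theorem in the first case and by the symmetry of the spectrum in the second. Let $g$ be a corresponding eigenvector of Euclidean length $1$.
\end{proof}

\begin{lemma}[{See \cite[Proposition 3.2]{MS1}}]\label{L-delete}
A Salem graph of maximum degree $D$ can be made cyclotomic by deleting at most $10D$ vertices.
\end{lemma}

\begin{proof}
Delete all vertices having a neighbour in the connected set given by Lemma \ref{L-witness}. These include the set itself. If the remaining graph were not cyclotomic, it would support a vector $g'$ with $q_G(g')<0$. Since $q_G(g,g')=0$, there would then be two eigenvalues above $2$.
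\end{proof}

The last lemma is the reversed Cauchy--Schwarz inequality.

\begin{lemma}\label{L-CS}
If a real quadratic form $q$ has just one negative eigenvalue, and $q(w)<0$, then $q(f)\geq q(f,w)^2/q(w)$ for all $f$.
\end{lemma}

\begin{proof}
The vector $f-wq(f,w)/q(w)$ is $q$-orthogonal to $w$, so $q$ is nonnegative on it.
\end{proof}

\section{Lemmas on subdivided graphs}\label{S-subdiv}

In this section a {\em pair} $(K,X)$ is a graph $K$ with a set $X$ of vertices where, as for kernels, $K$ is coloured and $X$ is black unless $X$ is empty. We call the pair {\em good} if either
\begin{itemize}
\item $X$ is nonempty and $q_K\geq0$ on $H_X$; or
\item $X$ is empty and $K$ is cyclotomic or a Salem graph.
\end{itemize}
Otherwise it is {\em bad}. It is {\em $B$-bounded} if $K$ has at most $B$ components, has maximum degree at most $B$, and has at most $B$ vertices that lie in $X$ or have degree other than $2$.

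For a vector $\ell=(\ell_e)$ of odd positive integers indexed by the edges of $K$, let $K(\ell)$ be obtained by replacing each edge $e$ by a path with $\ell_e$ edges. A colouring of $K$ extends to $K(\ell)$. We order such vectors coordinatewise.

\begin{lemma}\label{L-monotone}
If $(K(\ell),X)$ is bad and $\ell'\geq\ell$, then $(K(\ell'),X)$ is bad.
\end{lemma}

\begin{proof}
For any graph with adjacency matrix $A$,
\begin{equation}\label{E-edges}
f^T(2I\mp A)f=\sum_{\text{edges }uv}\bigl(f(u)\mp f(v)\bigr)^2+\sum_v(2-\deg v)f(v)^2.
\end{equation}
Apply this to $K(\ell)$ and complete the square in the values at the new vertices. As each $\ell_e$ is odd, the form becomes the direct sum of a positive definite form and
\[
Q_\ell^{\mp}(f)=\sum_{e=uv}\frac{(f(u)\mp f(v))^2}{\ell_e}+\sum_v(2-\deg v)f(v)^2,
\]
where the sums are now over the edges and vertices of $K$. This change of variables does not alter the values at the vertices of $K$.

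So for nonempty $X$ the pair $(K(\ell),X)$ is good exactly when $Q_\ell^-\geq0$ on $H_X$. For empty $X$ it is good exactly when $Q_\ell^-$ has at most one negative eigenvalue and either $K$ is bipartite or $Q_\ell^+\geq0$. Both forms are nonincreasing in every $\ell_e$, and the result follows.
\end{proof}

\begin{lemma}\label{L-kernels}
Let $B$ be given.
\begin{enumerate}
\item[(i)] There is a finite set of kernels whose stretches are all good, and include every good $B$-bounded pair.
\item[(ii)] There is an $\eta=\eta(B)>0$ such that every bad $B$-bounded pair $(K,X)$ with $X$ nonempty has a nonzero $f\in H_X$ with $q_K(f)\leq-\eta|f|_1^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a $B$-bounded pair contains a path with five edges whose four inner vertices have degree $2$ and are not in $X$. Replace it by a path with three edges, and repeat for as long as possible. The resulting pair is still $B$-bounded, and its number of vertices is bounded in terms of $B$. Hence every $B$-bounded pair has the form $(K_0(\ell),X)$ for one of finitely many pairs $(K_0,X)$. It is enough to treat each of these separately.

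Call $\ell$ good or bad according as $(K_0(\ell),X)$ is. By Dickson's Lemma (every subset of $\mathbb N^n$ has finitely many minimal elements) there are finitely many minimal bad vectors. By Lemma \ref{L-monotone}, $\ell$ is bad exactly when $\ell\geq m$ for one of these vectors $m$.

(i) Choose an odd $R$ at least as large as every coordinate of every minimal bad vector. Whether $\ell$ is good then depends only on the numbers $\min(\ell_e,R)$. For each good $\ell$ with all $\ell_e\leq R$, make $(K_0(\ell),X)$ into a kernel by declaring one edge to be elastic on each path for which $\ell_e=R$. The stretches of these kernels are exactly the good pairs $(K_0(\ell'),X)$.

(ii) Let $m$ be a minimal bad vector. Fix $f\in H_X$, defined on the vertices of $K_0$, with $Q_m^-(f)=-2$. Fix also a positive integer $r$ with
\[
\sum_{\text{edges }uv\text{ of }K_0}\bigl(f(u)^2+f(v)^2\bigr)\leq r.
\]
Given $\ell\geq m$, extend $f$ to $K_0(\ell)$ as follows. If $e=uv$ has $\ell_e\leq2r$, interpolate linearly along its path. This path contributes at most $(f(u)-f(v))^2/m_e$ to \eqref{E-edges}. If $\ell_e>2r$, let $f$ fall linearly to zero in $r$ steps from each end, and be zero in between. This path contributes $(f(u)^2+f(v)^2)/r$.

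Thus $q_{K_0(\ell)}(f)\leq-2+1=-1$, while $|f|_1$ is bounded independently of $\ell$. As there are only finitely many $m$, this proves (ii).
\end{proof}

\section{Salem graphs with a vertex of large degree}\label{S-large}

We treat the bipartite case first, and then deduce the nonbipartite case from it.

\begin{proposition}\label{P-bip}
Let $G$ be a coloured Salem graph whose maximum degree $D\geq5\cdot10^5$ is attained at a black vertex $x_0$. For a black vertex $x$, let $c(x)$ be the number of vertices adjacent to both $x$ and $x_0$. Put
\[
X=\{x\text{ black}:c(x)\geq D-8\},
\]
so that $x_0\in X$. Then
\begin{enumerate}
\item[(i)] $q_G(f)\geq-\dfrac{32}{D-4}\,|f|_1^2$ for all $f\in H_X$;
\item[(ii)] $G-X$ is cyclotomic;
\item[(iii)] if $\#X\geq6500$, then $G$ is produced by construction {\rm(b)}.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $w$ take the value $2$ at $x_0$, $1$ at the neighbours of $x_0$, and $0$ elsewhere. The vector $(2I-A)w$ vanishes at the red vertices, equals $4-D$ at $x_0$, and equals $-c(x)$ at every other black vertex $x$. So $q_G(w)=-2(D-4)$, and Lemma \ref{L-CS} gives
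\begin{equation}\label{E-pivot}
q_G(f)\geq-\frac{q_G(f,w)^2}{2(D-4)}\qquad\text{for all }f.
\end{equation}

Take a black vertex $x\neq x_0$, and write $c=c(x)$. Let $f$ be $2$ at $x$, $1$ at the common neighbours of $x$ and $x_0$, and $0$ elsewhere. Then $q_G(f)=8-2c$ and $q_G(f,w)=-2c$, so that \eqref{E-pivot} becomes
\[
c(D-4-c)\leq4(D-4).
\]
For $5\leq c\leq D-9$ the left side is at least $5(D-9)$, which is too large. Hence $c(x)\leq4$ for all black $x\notin X$.

It follows that every entry of $(2I-A)w+D\one_X$ has modulus at most $8$. For $f\in H_X$ we therefore have $|q_G(f,w)|\leq8|f|_1$, and (i) follows from \eqref{E-pivot}. In particular,
\begin{equation}\label{E-small}
q_G(f)\geq-|f|_1^2/15000\qquad(f\in H_X).
\end{equation}

(ii) If $G-X$ were not cyclotomic, the vector given for it by Lemma \ref{L-witness} would lie in $H_X$ and would violate \eqref{E-small}.

(iii) Suppose that a red vertex $y$ has nine neighbours and nine non-neighbours in $X$. Let $f$ be $1$ at the former, $-1$ at the latter, $9/2$ at $y$, and $0$ elsewhere. Then $f\in H_X$, $q_G(f)=-9/2$ and $|f|_1=45/2$, contrary to \eqref{E-small}. So there is no such vertex.

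Let $Y$ be the set of red vertices adjacent to more than half of $X$, and let $\Sigma$ be the coloured signed graph with adjacency matrix
\[
A-\one_X\one_Y^T-\one_Y\one_X^T.
\]
Its negative edges are precisely its edges between $X$ and $Y$. By the previous paragraph, every red vertex is adjacent in $\Sigma$ to at most $8$ vertices of $X$. It remains to show that $\Sigma$ is cyclotomic.

If it is not, take $g$ for $\Sigma$ from Lemma \ref{L-witness}, and put $s=\sum_{x\in X}g(x)$, so that $s^2\leq10$. At most $80$ vertices of $X$ lie in the support of $g$ or are adjacent to it in $\Sigma$. Choose a set $Z$ of $6400$ other vertices of $X$, and put $f=g-\frac{s}{6400}\one_Z$. Then $f\in H_X$, $|f|_1^2\leq40$, and
\[
q_G(f)=q_\Sigma(f)=q_\Sigma(g)+\frac{2s^2}{6400}\leq-\frac1{320}.
\]
But \eqref{E-small} gives $q_G(f)\geq-1/375$, a contradiction.
\end{proof}

For the nonbipartite case we recall generalised line graphs. Let $\Gamma$ be a connected graph with an integer $a_i\geq0$ assigned to each vertex $i$. Take orthonormal vectors $e_i$ and $e_{i,t}$ $(1\leq t\leq a_i)$. The corresponding {\em generalised line graph} has as its vertices the vectors
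\begin{equation}\label{E-roots}
e_i+e_j\quad(ij\text{ an edge of }\Gamma),\qquad e_i\pm e_{i,t}\quad(1\leq t\leq a_i),
\end{equation}
and has $A+2I$ equal to their Gram matrix. Cameron, Goethals, Seidel and Shult \cite{CGSS} proved that every connected graph with more than $36$ vertices and no eigenvalue below $-2$ is of this form.

\begin{proposition}\label{P-nonbip}
Every connected nonbipartite Salem graph with a vertex of degree at least $10^6$ is produced by construction {\rm(a)}. Conversely, for every graph produced by {\rm(a)} the matrix $A-\one_X\one_X^T$ is cyclotomic.
\end{proposition}

\begin{proof}
Let $G$ be a generalised line graph, and let $N$ be the matrix with columns \eqref{E-roots}, so that $N^TN=A+2I$. Let $J$ be the coloured graph whose black vertices are those of $\Gamma$ and whose red vertices are those of $G$, with $i$ adjacent to the vectors that involve $e_i$.

Each row of $N$ indexed by some $e_{i,t}$ has length $\sqrt2$ and is orthogonal to all the other rows. The remaining rows form the black-by-red block of the adjacency matrix of $J$. So $G$ and $J$ have the same number of eigenvalues above $2$, namely the number of singular values of $N$ above $2$.

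Fix a vertex $i_0$ of $\Gamma$, let $X$ be the set of vectors involving $e_{i_0}$, and let $N'$ be $N$ with row $i_0$ deleted. Then $N'^TN'=A-\one_X\one_X^T+2I$, and the same reasoning shows that
\begin{equation}\label{E-equiv}
A-\one_X\one_X^T\text{ is cyclotomic}\iff J-i_0\text{ is cyclotomic}.
\end{equation}

We now find when $J-i_0$ is cyclotomic. The vectors $e_{i_0}\pm e_{i_0,t}$ are isolated in it, and will be the pairs of construction (a). As $\Gamma$ is connected, every other component $F$ contains a red leaf of the form $e_{i_0}+e_j$. Call such leaves marked. In $F$, red vertices have degree at most $2$, and each black vertex carries at most one marked leaf and an even number of unmarked red leaves.

The columns of $N'$ define a graph $F^*$ on the red vertices of $F$. Two of them are adjacent when they have a common neighbour in $F$ and do not form a pair $e_i\pm e_{i,t}$. Going through the list of Lemma \ref{L-Smith}, we obtain the following cases.
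\begin{itemize}
\item Cycles, the trees $\tilde D_n$ and $T(2,2,2)$ cannot have a marked leaf, so do not occur.
\item If $F$ is a path, then its red leaves are marked, and $F^*$ is a limb (L1).
\item If $F=T(1,1,c)$, then two leaves at the central vertex form a pair $e_i\pm e_{i,t}$, and the third leaf is marked. So $F^*$ is a limb (L2).
\item If $F$ is $T(1,2,2)$, $T(1,2,3)$, $T(1,2,4)$, $T(1,2,5)$ or $T(1,3,3)$, then the marked leaves are the ends of the arms of odd length. The graphs $F^*$ are the five limbs (L3), in the order listed there.
\end{itemize}
So if $J-i_0$ is cyclotomic, then $G$ is produced by (a). Conversely, each limb is $F^*$ for one of these $F$. We can take any collection of them, add any number of pairs, and join a new black vertex $i_0$ to the pairs and to the marked leaves. Thus every graph produced by (a) arises in this way, and the second assertion follows from \eqref{E-equiv}.

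Finally, let $G$ be as in the first assertion. It is a generalised line graph, and $J$ is a Salem graph. The degree in $G$ of a red vertex is at most the sum of the degrees in $J$ of its one or two black neighbours. So the maximum degree of $J$ is at least $5\cdot10^5$, and is attained at a black vertex $i_0$. Two black vertices of $J$ have at most one common neighbour, so the set given for $J$ by Proposition \ref{P-bip} is $\{i_0\}$. By part (ii) of that proposition, $J-i_0$ is cyclotomic.
\end{proof}

\section{Proof of Theorem \ref{T-main}}\label{S-proof}

\begin{proof}
Let $G$ be a connected Salem graph, of maximum degree $D$, that is not produced by (a) or (b).

Suppose first that $D\geq10^6$. By Proposition \ref{P-nonbip}, $G$ is bipartite. Colour it so that Proposition \ref{P-bip} applies. This gives a set $X$ of fewer than $6500$ vertices such that $G-X$ is cyclotomic. If instead $D<10^6$, then Lemma \ref{L-delete} gives such a set with fewer than $10^7$ vertices. Together with Proposition \ref{P-nonbip}, this proves the last two sentences of the theorem.

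Return to the case $D\geq10^6$. Let $Y$ be the set of vertices adjacent to every vertex of $X$, and let $G^\circ$ be $G$ with the edges between $X$ and $Y$ removed. Let $K$ be the union of the components of $G^\circ$ that meet $X$. The other components of $G^\circ$ are components of $G-X$, so are cyclotomic.

Each $x\in X$ misses at most $8$ neighbours of $x_0$ and, having degree at most $D$, has at most $8$ neighbours not adjacent to $x_0$. So its degree in $G^\circ$ is at most $8+8\#X$. The number of edges of $K$ meeting $X$ is therefore bounded by an absolute constant. Every component of $K-X$ is cyclotomic and contains an end of one of these edges. By Lemma \ref{L-Smith}, the pair $(K,X)$ is $B_1$-bounded for an absolute constant $B_1$.

Put $D_1=\max\bigl(10^6,\,5+32/\eta(B_1)\bigr)$, with $\eta$ as in Lemma \ref{L-kernels}(ii), and suppose that $D\geq D_1$. For $f\in H_X$ supported on $K$ we have $q_K(f)=q_{G^\circ}(f)=q_G(f)$. Since $32/(D-4)<\eta(B_1)$, Proposition \ref{P-bip}(i) shows that $(K,X)$ cannot be bad. So it is a stretch of one of the kernels given by Lemma \ref{L-kernels}(i) for $B=B_1$, and $G$ is produced from that kernel by (c).

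Now suppose that $D<D_1$, with $G$ bipartite or not. By Lemma \ref{L-delete}, deleting at most $10D_1$ vertices leaves a cyclotomic graph. As $G$ is connected, this graph has at most $10D_1^2$ components. By Lemma \ref{L-Smith}, the good pair $(G,\emptyset)$ is $B_2$-bounded for an absolute constant $B_2$. So it is a stretch of one of the kernels given by Lemma \ref{L-kernels}(i) for $B=B_2$.

Let $\mathcal K$ be the union of these two finite sets of kernels. It remains to check that every noncyclotomic graph $G$ produced by the constructions is a Salem graph. Such a graph has at least one eigenvalue above $2$.

In case (a), Proposition \ref{P-nonbip} shows that $A$ is a cyclotomic matrix plus a positive semidefinite matrix of rank one. So it has at most one eigenvalue above $2$, and none below $-2$. In case (b), $G$ is bipartite and $q_G=q_\Sigma\geq0$ on $H_X$. In case (c) the stretch is good, which is all that is needed if $X$ is empty. If $X$ is nonempty, then $G$ is bipartite, and on $H_X$ the form $q_G$ is the sum of the forms of the stretch and of a cyclotomic graph. So again $q_G\geq0$ on $H_X$.
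\end{proof}

Here is the example promised in the Introduction. Define Sylvester's sequence by $s_1=2$ and $s_{i+1}=s_i^2-s_i+1$. Put $n_i=s_i$ for $i\leq44$ and $n_{45}=s_{45}-1$, so that $\sum_{i=1}^{45}1/n_i=1$. Attach $45$ paths, with $n_i-1$ vertices respectively, to a vertex $u$, and join $u$ to the central vertex $v$ of $T(1,2,6)$.

On completing the square along a path of $n-1$ vertices attached at a vertex where $f$ has the value $x$, we get a contribution $-(1-1/n)x^2$. So $q_G$ is the direct sum of a positive definite form and
\[
-42x^2-2xy-\tfrac1{42}y^2,\qquad x=f(u),\quad y=f(v).
\]
This binary form has rank one, so the tree is a Salem tree. Lengthening any of the $45$ paths makes the form negative definite. Since $s_4-1=42$ and $s_{i+1}-1>(s_i-1)^2$, the longest path has at least $42^{2^{41}}>10^{10^{12}}$ vertices.

\subsection{Earlier results}
Construction (c) with a one-vertex kernel is due to McKee and Smyth \cite[Section 3]{MS1}. So is the observation that Salem graphs of bounded degree are subdivisions of finitely many multigraphs, which underlies their closure theorem. The main new step here is the treatment of unbounded degree. In the language of Gumbrell and McKee \cite{GM}, who classified the $1$-Salem graphs, Theorem \ref{T-main} shows that all $m$-Salem graphs with $m\geq10^7$ come from (a) and (b).

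Graphs with second eigenvalue at most $2$ are also called reflexive \cite{NS}. Reflexive trees were studied by Neumaier \cite{Neu}, and reflexive line graphs of trees by Simi\'c, \v Zivkovi\'c, Andeli\'c and da Fonseca \cite{SZAF}. For graphs with second eigenvalue at most $1$, correction by a rank-one matrix coming from a set of marked vertices appears in the recent papers \cite{CLSS,Cl}. Dickson's Lemma was used in a related spectral problem by Jiang and Polyanskii \cite{JP}.

\section{Powers of Salem and Pisot numbers from trees}\label{S-powers}

For $a,b\geq1$, let $R^-(a,b)$ be the path on $a+b-1$ vertices, rooted at its $a$th vertex. Let $R^+(a,b)$ be obtained from it by attaching two pendant vertices at each end. These trees are cyclotomic. By \cite[Section 6]{MS1} their quotients, in the sense of that paper, are $h^\pm_{a,b}(z)/(z-1)$, where
\[
h_{a,b}^\pm(z)=\frac{(z^a\pm1)(z^b\pm1)}{z^{a+b}-1}.
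\]
Form a tree by joining a new vertex to the roots of several of them, with corresponding functions $h_1,h_2,\dots$. By \cite[Lemma 7.1]{MS1}, for real $z>1$ the number $\sqrt z+1/\sqrt z$ is an eigenvalue of this tree exactly when
\begin{equation}\label{E-tree}
z-1/z=\sum_ih_i(z).
\end{equation}
If \eqref{E-tree} has a root $z>1$, then by interlacing the tree is a Salem tree $G$, and $\tau(G)=z$.

\begin{proposition}\label{P-tree}
Let $\tau$ be a Salem number with minimal polynomial $P$, of degree $n+2$. Define $W(z)=w_0+w_1z+\dots+w_nz^n$ by
\[
P(z)=(z^2-1)(z^n-1)-zW(z).
\]
If $4$ divides $P(1)$ and $\sum_{j=1}^{n-1}|w_j|\leq2w_0$, then $\tau=\tau(G)$ for a Salem tree $G$.
\end{proposition}

\begin{proof}
Here $n\geq2$ is even, $w_j=w_{n-j}$, and $W(1)=-P(1)$. So $w_{n/2}$ is even. Put $c_a=w_a$ for $1\leq a<n/2$, and $c_{n/2}=w_{n/2}/2$. Then $\sum|c_a|\leq w_0$, and $w_0+\sum c_a=W(1)/2$ is even. Hence $w_0-\sum|c_a|=2t$ for an integer $t\geq0$.

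For each $a$ take $|c_a|$ copies of $R^\pm(a,n-a)$, the sign being that of $c_a$. Take also $t$ copies of each of $R^+(1,n-1)$ and $R^-(1,n-1)$. The right side of \eqref{E-tree} is then
\[
\frac{w_0(z^n+1)+\sum_ac_a(z^a+z^{n-a})}{z^n-1}=\frac{W(z)}{z^n-1},
\]
so that \eqref{E-tree} reduces to $P(z)=0$.
\end{proof}

Let $\tau$ be a Salem number of degree $d=2k+2$, with conjugates $\tau^{\pm1}$ and $e^{\pm i\gamma_1},\dots,e^{\pm i\gamma_k}$. Every power $\tau^N$ is a Salem number of degree $d$, and the numbers $2\pi,\gamma_1,\dots,\gamma_k$ are linearly independent over the rationals \cite[Chapter III]{Sa}. By Weyl's Theorem, therefore, the points
\begin{equation}\label{E-Weyl}
(N\gamma_1,\dots,N\gamma_k)\in(\R/2\pi\Z)^k
\end{equation}
are equidistributed as $N$ runs through the multiples of any fixed positive integer.

\begin{proof}[Proof of Theorem \ref{T-powers}]
(i) The minimal polynomial of $\tau^N$ is
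\[
P_N(z)=\bigl(z^2-(\tau^N+\tau^{-N})z+1\bigr)U_N(z),\qquad
U_N(z)=\prod_{j=1}^k\bigl(z^2-2z\cos N\gamma_j+1\bigr).
\]
So the coefficients of the corresponding polynomial $W$ differ from those of $\tau^NU_N$ by amounts bounded independently of $N$.

Restrict $N$ to multiples of the order of the unit $\tau$ in the finite ring $\Z[\tau]/2\Z[\tau]$. Then $P_N(1)$, the norm of $1-\tau^N$, is divisible by $2^d$. The roots of $z^{2k}+1$ form $k$ conjugate pairs on the unit circle. Hence, for \eqref{E-Weyl} in a nonempty open set, the moduli of the coefficients of $U_N-(z^{2k}+1)$ have sum less than $1$. This holds for a set of $N$ of positive density, and Proposition \ref{P-tree} applies to all large $N$ in that set.

(ii) Let $\theta$ have degree $d$, and let $P_N$ be the minimal polynomial of $\theta^N$, also of degree $d$. Write
\[
\frac{P_N(z)}{z^{d-1}}=z-\frac1z-m-\sum_{a\geq1}c_az^{-a},
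\]
a finite sum with integer coefficients. The other conjugates of $\theta^N$ tend to $0$ as $N\to\infty$. So $m=\theta^N+o(1)$ and $\sum|c_a|=o(\theta^N)$. Fix any $N$ large enough that $t=m-\sum|c_a|\geq1$.

Build a tree $G_b$ from $|c_a|$ copies of $R^\pm(a,b)$ for each $a$, the sign being that of $c_a$, and $t$ copies of $R^-(b,b)$. For $z>1$ we have $h^\pm_{a,b}(z)\to1\pm z^{-a}$ and $h^-_{b,b}(z)\to1$ as $b\to\infty$. The difference of the two sides of \eqref{E-tree} therefore tends to $P_N(z)/z^{d-1}$, which changes sign at $\theta^N$. So $G_b$ is a Salem tree for large $b$, and $\tau(G_b)\to\theta^N$.

Whenever $\tau(G_b)=\theta^N$, replace one copy of $R^-(b,b)$ by $R^-(b,b+1)$. This strictly increases the largest eigenvalue, and does not affect the convergence. We may thus assume that $\tau(G_b)\neq\theta^N$ for all large $b$. The numbers $z>1$ with $z+1/z\in\Z$ have no limit point, so all but finitely many of the $\tau(G_b)$ are Salem numbers. Hence $\theta^N\in S_{\gra}$.
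\end{proof}

\subsection{Earlier results}
Pankau \cite{Pa} showed that every Salem number has a power that is a stretch factor in Thurston's construction. Liechti and Pankau \cite{LP} showed that some power is the spectral radius of a bipartite Coxeter transformation. The graphs in those theorems are not required to be trees, or to be Salem graphs. Equidistribution was used to find powers of a Salem number with a dominant second coefficient by Stankov \cite{St}.

\section{Salem numbers that do not come from graphs}\label{S-Fermat}

The following consequence of Theorem \ref{T-main} is all that we need from the theory of Salem graphs.

\begin{lemma}\label{L-rank}
For each $\tau\in T_{\gra}$ there are integer symmetric matrices $M$ and $C$ of the same size such that $C$ is cyclotomic, $M-C$ has rank at most $r=2\cdot10^7$, and the only eigenvalue of $M$ outside $[-2,2]$ is the simple eigenvalue $\tau+1/\tau$.
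\end{lemma}

\begin{proof}
Let $\tau=\tau(G)$ with $G$ connected. If $G$ is nonbipartite, take $M=A$. If it is produced by (a), take $C=A-\one_X\one_X^T$. Otherwise, obtain $C$ by replacing by zero the rows and columns of the vertices deleted in Theorem \ref{T-main}.

If $G$ is bipartite, let $B$ be the black-by-red block of $A$. Such a graph has an eigenvalue below $-2$, so is not produced by (a). Let $E=B-\one_X\one_Y^T$ if $G$ is produced by (b). Otherwise, obtain $E$ from $B$ by replacing by zero the rows and columns of the deleted vertices. In both cases the singular values of $E$ are at most $2$, and $B-E$ has rank less than $10^7$. Take $M=BB^T-2I$ and $C=EE^T-2I$, so that $M-C=(B-E)B^T+E(B-E)^T$.
\end{proof}

We also use the classical congruence $u_p\equiv u_1\pmod p$ for the power sums $u_j$ of the roots of a monic integer polynomial. Throughout, $p$ denotes a prime.

\begin{proof}[Proof of Theorem \ref{T-Fermat}{\rm(i)}]
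Take $\tau\in T_{\gra}$, and let $M$ and $C$, of size $n$, be as in Lemma \ref{L-rank}. Write the eigenvalues of $C$ as $2\cos s_1,\dots,2\cos s_n$, and those of $M$ in $[-2,2]$ as $2\cos t_2,\dots,2\cos t_n$, with all angles in $[0,\pi]$. Put $t_1=0$. For $0<t<\pi$, the function
\[
F(t)=\#\{i:t_i<t\}-\#\{i:s_i<t\}
\]
is the difference between the numbers of eigenvalues of $M$ and of $C$ above $2\cos t$. As $M-C$ has rank at most $r$, we have $|F(t)|\leq r$. Now
\[
\Delta_j:=\sum_{i=1}^n(2\cos jt_i-2\cos js_i)=2j\int_0^\pi F(t)\sin jt\,dt,
\]
so Bessel's inequality gives
\begin{equation}\label{E-Bessel}
\sum_{j\geq1}\Delta_j^2/j^2\leq2\pi^2r^2.
\end{equation}

The number $\tau^j+\tau^{-j}-2+\Delta_j$ is the difference between the $j$th power sums of the roots of $\det\bigl((z^2+1)I-zM\bigr)$ and of $\det\bigl((z^2+1)I-zC\bigr)$. The congruence for power sums therefore gives
\[
\phi_p(\tau):=\frac{\tau^p+\tau^{-p}-\tau-\tau^{-1}}{p}\equiv\frac{\Delta_1-\Delta_p}{p}\pmod1.
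\]
Using \eqref{E-Bessel}, the triangle inequality in $\ell^2$ and $\sum_pp^{-2}<1/2$, we obtain
\begin{equation}\label{E-phi}
\Bigl(\sum_p\|\phi_p(\tau)\|^2\Bigr)^{1/2}\leq\sqrt2\pi r+\pi r<8r.
\end{equation}
Since $(\tau^p-\tau)/p$ differs from $\phi_p(\tau)$ by less than $1/p$, the sum in the theorem is at most $(8r+1)^2<10^{17}$. Each partial sum is continuous in $\tau$, so the bound passes to $S_{\gra}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Fermat}{\rm(ii)}]
Keep the notation of \eqref{E-Weyl}, with $d=2k+2$ large. Put $g_p(x)=(2\cos px-2\cos x)/p$, and for $x=(x_1,\dots,x_k)\in(\R/2\pi\Z)^k$ put
\[
Y_p(x)=\sum_{j=1}^kg_p(x_j).
\]
The congruence for power sums, applied to the minimal polynomial of $\tau^N$, shows that $\|Y_p\|=\|\phi_p(\tau^N)\|$ at the point \eqref{E-Weyl}.

Let $\mathcal P$ be the set of primes in $(\sqrt k/2,\sqrt k\,]$. Its size $s$ is asymptotic to $\sqrt k/\log k$, and $\sum_{p\in\mathcal P}1/p\to0$ as $k\to\infty$. Consider the positive continuous function
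\[
\Psi(x)=\prod_{p\in\mathcal P}\bigl(1+\tfrac12\cos2\pi Y_p(x)\bigr).
\]
The second derivative of $\log(2+\cos u)$ is at least $-1/3$, so that $1+\frac12\cos2\pi y\geq\frac32e^{-7\|y\|^2}$ for all real $y$. If $\tau^N\in T_{\gra}$, then \eqref{E-phi} shows that $\Psi\geq c\,(3/2)^s$ at the point \eqref{E-Weyl}, with an absolute constant $c>0$. By equidistribution, the upper density of such $N$ is at most
\begin{equation}\label{E-density}
c^{-1}(2/3)^s\int\Psi,
\end{equation}
all integrals being taken with respect to normalised Haar measure.

For $m\in\{-1,0,1\}^{\mathcal P}$, write $|m|$ for its number of nonzero entries, and put
\[
g_m=\sum_{p\in\mathcal P}m_pg_p,\qquad I_m=\int e^{2\pi ig_m}.
\]
Expanding the product gives $\int\Psi=\sum_m4^{-|m|}I_m^k$. For large $k$ we have $|g_m|\leq\sum_{p\in\mathcal P}4/p\leq1/4$ everywhere. Also $\int g_m=0$ and, by orthogonality,
\[
\int g_m^2\geq\sum_{p\in\mathcal P}\frac{2m_p^2}{p^2}\geq\frac{2|m|}{k}.
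\]
As $\cos2\pi y\leq1-8y^2$ for $|y|\leq1/2$, it follows that
\[
|I_m|^2=\iint\cos2\pi\bigl(g_m(u)-g_m(v)\bigr)\leq1-16\int g_m^2\leq1-\frac{32|m|}{k}.
\]
Hence $|I_m|^k\leq e^{-16|m|}$, and $\int\Psi\leq(1+\frac12e^{-16})^s$.

So \eqref{E-density} is at most $c^{-1}e^{-0.4s}$. Since $s\sim\sqrt d/(\sqrt2\log d)$ and $0.4/\sqrt2>1/4$, this is less than $\exp\bigl(-\sqrt d/(4\log d)\bigr)$ once $d$ exceeds an absolute constant.
\end{proof}

\begin{corollary}\label{C-unbounded}
Let $\tau$ be a Salem number of degree $d\geq d_0$, and let $m$ be a positive integer less than $\exp\bigl(\sqrt d/(4\log d)\bigr)$. Then $\tau$ has infinitely many powers $\sigma$ such that none of $\sigma,\sigma^2,\dots,\sigma^m$ belongs to $T_{\gra}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T-Fermat}(ii) to each of $\tau,\tau^2,\dots,\tau^m$. The set of $N$ for which $\tau^{jN}\in T_{\gra}$ for some $j\leq m$ has upper density less than $1$. Take $\sigma=\tau^N$ with $N$ outside this set.
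\end{proof}

\end{document}
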